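\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}}
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\zz}{{\bf Z}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\jj}{\mathfrak{j}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Finitely presented group sheaves are algebraic, with applications to $n$-stacks over $\zz$}

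Fix an affine noetherian scheme $S$, of any characteristic, and write $\Xx/S$ for the category of affine $S$-schemes of finite type. Call a finite morphism $\Spec B\to\Spec A$ {\em split} if $A\to B$ has an $A$-linear retraction. Split finite morphisms and \'etale coverings generate the {\em split topology} (\S 1). It is finer than the fppf topology, and schemes are still sheaves for it.

A sheaf $\Ff$ is {\em finitely presented} if there are surjections
$$
X\to\Ff ,\qquad R\to X\times_{\Ff}X
$$
with $X$ and $R$ in $\Xx/S$. These maps need not be flat or representable, $X$ may have nilpotents, and a group law on $\Ff$ need not lift to $X$. An $n$-stack $T$ is {\em finitely presented} if $\pi_0(T)$ is, and if $\pi_i(T,t)$ is for all $i\geq 1$, $Y\in\Xx/S$ and $t\in T(Y)$. We prove that this finiteness condition, with nothing added, forces representability.

\medskip

\noindent {\bf Theorem A.} {\em Over any field, a finitely presented sheaf of groups is a group scheme of finite type. For a finitely presented sheaf of groups over any $S$, there is a finite partition of $S$ into integral locally closed subschemes, over each of which it is a flat separated group scheme of finite type.}

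\medskip

\noindent {\bf Theorem B.} {\em A finitely presented $n$-stack $T$ over $S$ contains finitely many disjoint substacks, which together contain all its points with values in fields, and each of which is an Artin $n$-stack of finite presentation and a gerbe over an integral affine scheme. If $S$ is the spectrum of a field and $\pi_0(T)=S$, then $T$ itself is an Artin $n$-stack.}

\medskip

The problem comes from Simpson's paper \cite{Simpson}. With Grothendieck's schematization of homotopy types in mind, Simpson sought a class of coefficient stacks for nonabelian cohomology which would be stable under fiber products and truncation, and whose homotopy groups at points would be algebraic groups. Finite presentation, his condition P2, is the natural candidate; he calls this the maximalist approach. Lacking an infinitesimal theory for it, he imposed on the presentation a family of lifting properties called verticality. These give an exponential map, and from it he obtained representability over a field of characteristic zero (\cite{Simpson}, Theorem 6.4). He left open whether verticality can be dropped, and what should replace it in characteristic $p$.

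In the split topology it can be dropped, in all characteristics at once. We obtain a theory over $\zz$ with the following properties.
\newline
1.\, Group schemes of finite type are finitely presented, and so are the sheafifications of Simpson's presentable group sheaves.
\newline
2.\, Kernels, quotients, extensions and pullbacks of finitely presented group sheaves are finitely presented (\S 1).
\newline
3.\, Finitely presented $n$-stacks are stable under fiber products, under truncation, and under nonabelian cohomology of finite complexes (Proposition \ref{closure}).
\newline
4.\, All of these objects are algebraic stratum by stratum (Theorems A and B).
\newline
The first three properties are formal. The work lies in the fourth.

Theorem A belongs with Weil's theorem on birational group laws \cite{Weil}, and with the theorem of van den Dries and Hrushovski that a constructible group is algebraic \cite{Dries}. The latter concerns points in an algebraically closed field, so it sees neither nilpotents nor inseparability. Artin's version of Weil's theorem \cite{ArtinChunk} allows nilpotents, but starts from a scheme which turns out to be open in the group. O'Gorman \cite{OGorman} has recently carried out Weil's construction on an arbitrary site, where representability becomes a separate question. The criteria of Murre \cite{Murre}, Matsumura--Oort \cite{MO} and Artin \cite{ArtinFormal} take pro-representability and separation properties of a group functor as hypotheses. Here these are the main things to be proved. Theorem B extends To\"en's stratification of Artin $n$-stacks by gerbes \cite{ToenK} to stacks which have no atlas. Constructibility in the sense of Theorem A was proved by Bragg and Olsson \cite{BO} for the flat cohomology sheaves of finite group schemes, by different methods.

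Some examples show the role of the hypotheses. The quotient of ${\bf G}_a$ by its formal completion admits $X$ but not $R$, and is not a scheme. The union of the two coordinate axes, taken as a subsheaf of the plane, is finitely presented and is not a scheme, so the group law matters. The cokernel of multiplication by $t$ on ${\bf G}_a$ over $k[t]$ shows that strata are needed. Finally, Theorem A is false for the \'etale topology in characteristic $p$, where the image of Frobenius in ${\bf G}_a$ is not representable. Some refinement of Simpson's topology is therefore unavoidable. We do not know whether the fppf topology would suffice. This question, and the items on Simpson's list of properties which we do not obtain, are discussed at the end of \S 6.

Here is what replaces the exponential map. If $w$ is a section of a group sheaf over $Y$, then all the products $w(y_1)\cdots w(y_n)$, however long, lift locally to the same noetherian scheme $X$. We attach to them an increasing sequence of ideals of $\Oo(X)$. The stabilization of this sequence (\S 2) implies that the identity section is closed (\S 4). The formal group is then obtained as a quotient of an infinite product of artinian schemes (\S 5), and from it we construct a flat atlas (\S 6). The stabilization lemma also applies to equivalence relations (\S 3), which is what is needed for $\pi_0$ in Theorem B (\S 7).

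\subnumero{Notations}

Sheaves and stacks are taken for the split topology unless another is named. An {\em $n$-stack} is an $n$-truncated sheaf of spaces. We write a section $w\in\Ff(Y)$ as a function $w(y)$, so that its pullbacks can be denoted by substitution. The value of a presheaf on a strict henselization is the direct limit of its values on \'etale neighborhoods. Artin stacks of finite presentation are identified with their restrictions to $\Xx/S$.

A map of modules is {\em pure} if it remains injective after every tensor product. Let $A$ be noetherian, $\pp$ a prime, $E$ the injective hull of the residue field of $A_{\pp}$, and $\delta\in E$ a generator of the socle. We use the criterion of Hochster and Roberts (\cite{HR}, Proposition 6.11): an $A$-algebra $C$ is pure at $\pp$ if and only if $1\otimes\delta\neq 0$ in $C\otimes_AE$. Purity can be checked at maximal ideals and is preserved by base change. A finite $A$-algebra is pure if and only if it is split. The pure maps define the canonical topology on affine schemes, for which see \cite{AF}.

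\numero{The split topology}

A morphism $W\to Y$ in $\Xx/S$ is a {\em covering} if some finite composition $Y'\to Y$ of split finite morphisms and \'etale surjections factors through $W$. A finite family covers if its disjoint union does. Coverings are stable under composition, base change and disjoint union, so this is a topology. The coverings are exactly the morphisms which are surjective as maps of sheaves, and they are pure.

\begin{lemma}\label{cover}
Let $W\to Y$ be a morphism in $\Xx/S$, where $S=\Spec\Lambda$.
\newline
1.\, It is a covering if and only if, for each closed point of $Y$, some split finite scheme over the strict henselization maps to $W$ over $Y$. In that case some split finite scheme over an \'etale covering of $Y$ maps to $W$.
\newline
2.\, Faithfully flat morphisms are coverings, and all schemes are sheaves.
\newline
3.\, If $W\to Y$ is pure at a generic point $\eta$ of $Y$, it is a covering over a neighborhood of $\eta$.
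\newline
4.\, If it becomes a covering over a noetherian $\Lambda$-algebra $\Lambda'$, it does so over a finitely generated subalgebra. If moreover $\Lambda'$ is a field containing $\Lambda$, it is a covering over a dense open subset of $S$.
\end{lemma}
{\em Proof:}
A finite scheme over a strictly henselian ring is a disjoint union of strictly local schemes, so its \'etale coverings have sections. This gives necessity in part 1, by induction on the length of the composition. Conversely a finite algebra, its retraction and a map to $W$ all spread out to an \'etale neighborhood.

A faithfully flat morphism has a finite flat multisection over each strict henselization (EGA IV 17.16.2), so it is a covering. If $Y'\to Y$ is split finite then $Y$ is a topological quotient of $Y'$, and $\Oo_Y$ is the equalizer of $\Oo_{Y'}\rightrightarrows\Oo_{Y'\times_YY'}$. Thus $Y$ is the quotient of $Y'$ in the category of schemes. This proves part 2.

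In part 3 the ring $A=\Oo_{Y,\eta}$ is artinian. Put $C=\Oo(W)\otimes_{\Oo(Y)} A$. The element $1\otimes\delta$ of the finite $C$-module $C\otimes_AE$ is nonzero. By Krull's theorem it survives in $(C/\mm^e)\otimes_AE$ for some maximal ideal $\mm$ of $C$ and some $e$. The algebra $C/\mm^e$ is finite and pure over $A$, hence split, and it spreads out to a neighborhood of $\eta$.

Part 4 follows by passage to the limit and generic flatness.
\eop

\subnumero{Finite presentation}

A sheaf is {\em finitely generated} if an object of $\Xx/S$ surjects onto it. If $w,w'\in\Ff(Y)$, a {\em witness} for the equation $w=w'$ is a morphism $W\to Y$ in $\Xx/S$ whose image sheaf is the equalizer of $w$ and $w'$. The fiber product of two witnesses is a covering of each, and witnesses are preserved by base change on $Y$. The equation holds on $Y$ exactly when its witness is a covering.

A finitely generated sheaf is finitely presented if and only if every equation between its sections has a witness. Indeed, one obtains a witness by lifting both sections to $X$ on a covering and pulling back $R$. This description gives the following at once (compare \cite{Simpson}, \S 1).

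\begin{lemma}\label{formal}
Finitely presented sheaves are stable under finite limits, passage to finitely generated subsheaves, and quotient by finitely generated equivalence relations. Suppose $\Ff\to\Bb$ is a map to a finitely presented sheaf, and $Y\to\Bb$ is a surjection with $Y\in\Xx/S$. If $\Ff\times_{\Bb}Y$ is finitely presented, so is $\Ff$. \eop
\end{lemma}

In particular, finitely presented group sheaves are stable under kernels, quotients and extensions. For any morphism $S'\to S$ of affine noetherian schemes, the functor $Y\mapsto Y_{S'}$ preserves finite limits and coverings. It therefore extends to an exact pullback functor $\Ff\mapsto\Ff_{S'}$, which preserves presentations and witnesses. Sheafification from a coarser topology also preserves presentations.

\begin{lemma}\label{spread}
Let $\Ff$ be finitely presented over $\Lambda$, and let $\Lambda'$ be a noetherian $\Lambda$-algebra. If $\Ff_{\Lambda'}$ is a separated scheme of finite type, the same is true over a finitely generated subalgebra of $\Lambda'$.
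\end{lemma}
{\em Proof:}
The scheme $H=\Ff_{\Lambda'}$ and the maps $X\to H$ and $R\to X\times_HX$ descend to such a subalgebra. After enlarging it, $H$ is separated and both maps are surjections of sheaves, by Lemma \ref{cover}(4) applied over finitely many affine open sets. Then $\Ff$ and $H$ are the same quotient of $X$.
\eop

\numero{A stabilization lemma}

\begin{lemma}\label{stab}
Let $\Ff$ be a finitely presented sheaf over a field $k$, and let $Y=\Spec A$ be of finite type with a rational point $y_0$. Put $A_n=A^{\otimes n}$. Suppose given $a_n\in\Ff(Y^n)$, for all $n\geq 0$, such that:
\newline
(a)\, $a_{n+1}(y_0,y_1,\ldots ,y_n)=a_n(y_1,\ldots ,y_n)$;
\newline
(b)\, the equation $a_{n+1}(y_1,\ldots ,y_{n+1})=a_n(y_1,\ldots ,y_n)$ holds over an $A_{n+1}$-algebra $A'_n$ of finite type, where $A_{n+1}\to A'_n$ is pure as a map of modules over the first $n$ factors $A_n$.
\newline
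Then any witness for $a_1(y)=a_0$ is pure at $y_0$.
\end{lemma}
{\em Proof:}
Fix a surjection $\pi:X=\Spec P\to\Ff$. Suppose $b\in\Ff(\Spec B)$, and let $m$ be an element of a $B$-module $M$. Choose a witness $\Spec C\to X\times\Spec B$ for $\pi(x)=b$, and put
$$
I(b,m):=\{\, g\in P\ :\ g\otimes m=0\ \mbox{ in } C\otimes_BM\,\} .
$$
Since coverings are pure, this ideal does not depend on the witness. If $B\to B'$ takes $b$ to $b'$, and a $B$-linear map from $M$ to a $B'$-module takes $m$ to $m'$, then
\begin{equation}\label{rule}
I(b,m)\subset I(b,m')=I(b',m').
\end{equation}
Let $(E,\delta)$ be the injective hull at $y_0$. Then $E_n:=E^{\otimes n}$ is the injective hull for $A_n$ at $(y_0,\ldots ,y_0)$, with socle generator $\delta_n:=\delta^{\otimes n}$. Put $I_n:=I(a_n,\delta_n)$. This is a proper ideal, because a witness for $\pi(x)=a_n$ covers $Y^n$ and so is pure over it.

By (a) and (\ref{rule}), applied to the submodule $\delta\otimes E_n$ of $E_{n+1}$, we have $I_n\subset I_{n+1}$. Next we claim that
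\begin{equation}\label{shift}
I_n\subset I(a_{n+1},\delta_n\otimes\lambda)\quad\mbox{for every }\lambda\in E.
\end{equation}
By (b) and (\ref{rule}), $I_n$ is contained in $I(a_{n+1},1\otimes\delta_n)$, where $1\otimes\delta_n$ lies in the $A_{n+1}$-module $A'_n\otimes_{A_n}E_n$. By purity this module contains $E_n\otimes_kA$. The map
$$
E_n\otimes_kA\to E_{n+1},\qquad e\otimes a\mapsto e\otimes a\lambda ,
$$
extends to $A'_n\otimes_{A_n}E_n$ because $E_{n+1}$ is injective. Another application of (\ref{rule}) proves (\ref{shift}).

Since $P$ is noetherian, we can fix $n$ with $I_n=I_{n+1}=:I$. Choose $g\in P$ such that $\pp:=(I:g)$ is prime. Let $C_{n+1}$ be the ring of a witness for $\pi(x)=a_{n+1}$. Setting the first $n$ coordinates equal to $y_0$ gives a witness $C_1$ for $\pi(x)=a_1$. Setting all of them equal to $y_0$ gives a witness $C_0$ for $\pi(x)=a_0$. The inclusion $\delta_n\otimes E\subset E_{n+1}$ induces a $P$-linear map
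$$
\iota:C_1\otimes_AE\to C_{n+1}\otimes_{A_{n+1}}E_{n+1},
$$
whose image is killed by $I$, by (\ref{shift}). Hence $g\iota$ factors through $(C_1/\pp C_1)\otimes_AE$. For $h\in P-\pp$ we have $g\iota(h\otimes\delta)=gh\otimes\delta_{n+1}\neq 0$, since $gh\notin I_{n+1}$. Therefore
\begin{equation}\label{survive}
h\otimes\delta\neq 0\ \mbox{ in }(C_1/\pp C_1)\otimes_AE\quad\mbox{for all }h\in P-\pp .
\end{equation}

We use this twice. First, it shows that $P/\pp\to C_0/\pp C_0$ is injective, hence faithfully flat after inverting some $h\notin\pp$. Thus $\pi(x)=a_0$ over $(P/\pp)[1/h]$, and so
$$
a_1=\pi(x)=a_0\quad\mbox{over}\quad D:=(C_1/\pp C_1)[1/h].
$$
Second, (\ref{survive}) applied to the powers of $h$ shows that $1\otimes\delta\neq 0$ in $D\otimes_AE$. So $D$ is pure at $y_0$. A covering of $\Spec D$ maps to any witness for $a_1=a_0$, which is therefore pure at $y_0$ too.
\eop

{\em Remark:} The definition of $I_n$ resembles that of the splitting ideals in the theory of $F$-singularities. The powers of $Y$ take the place of the iterates of Frobenius.

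\numero{Generic images}

Our first application does not involve a group law.

\begin{proposition}\label{image}
Let $\Ff$ be finitely presented over $S$, let $Y\in\Xx/S$ be integral, and let $w\in\Ff(Y)$. On a nonempty affine open set $U\subset Y$ there is a factorization $U\to V\to\Ff$ of $w$, with $V\in\Xx/S$ integral, $U\to V$ faithfully flat and $V\to\Ff$ injective.
\end{proposition}
{\em Proof:}
Let $W\to Y\times_SY$ be a witness for $w(y)=w(y')$. Let $K$ be the function field of $Y$, and let $D$ be the localization of $\Oo(W)$ at the generic point in both factors. Write $a\otimes b\in D$ for the image of an elementary tensor of $K\otimes K$, and let $L\subset K$ be the subfield of those $a$ for which $a\otimes 1=1\otimes a$.

We first show that $K\otimes_LK\to D$ is injective. This is Sweedler's form of the Jacobson--Bourbaki theorem \cite{Sweedler}, and we recall the argument. The equation $w(y)=w(y')$ is reflexive and transitive, and coverings are pure. So a relation $\sum a_i\otimes b_i=0$ in $D$ implies
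$$
\sum a_ib_i=0\ \mbox{ in }K,\qquad \sum(a_i\otimes 1)\otimes(1\otimes b_i)=0\ \mbox{ in }D\otimes_KD.
$$
Take a nontrivial relation of minimal length with the $b_i$ independent over $L$, normalized so that $a_1=1$. The elements $1\otimes b_i$, $i\geq 2$, are then independent over $K$. We also have $\sum(1\otimes a_i)\otimes(1\otimes b_i)=0$ in $D\otimes_KD$. Subtracting, we find that every $a_i$ lies in $L$. This contradicts $\sum a_ib_i=0$.

Choose an integral $V\in\Xx/S$ with function field $L$. After shrinking $Y$ we have a morphism $Y\to V$, the scheme $W$ maps to $Y\times_VY$, and $\Oo(Y\times_VY)\to\Oo(W)$ is injective. By generic freeness (\cite{HR}, Lemma 8.1) we may also assume that its cokernel is flat over the first factor. It is then pure as a map of modules over that factor.

Let $\Omega$ be an algebraic closure of $L$, and put $Y_{\Omega}=Y\times_V\Spec\Omega$. For any closed point $y_0$ of $Y_{\Omega}$, set
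$$
a_0=w(y_0),\qquad a_n(y_1,\ldots ,y_n)=w(y_n).
$$
Condition (a) of Lemma \ref{stab} is clear. Condition (b) is provided by the pullback of $W_{\Omega}$ along $(y_n,y_{n+1})$. So a witness for $w(y)=w(y_0)$ is pure at $y_0$, hence at the generic points specializing to $y_0$. By Lemma \ref{cover}(3), $w$ is constant near each generic point of $Y_{\Omega}$. The constants all agree, since $W_{\Omega}$ has dense image in $Y_{\Omega}\times Y_{\Omega}$.

Thus $w$ is constant on a dense open subset of $Y_{\Omega}$. This subset contains $U_{\Omega}$ for a nonempty affine open $U\subset Y$. The restriction of $W$ over $U\times_VU$ becomes a covering over $\Omega$. By Lemma \ref{cover}(4) it is a covering once $V$ is shrunk, and we may assume at the same time that $U\to V$ is faithfully flat. Now $U\times_{\Ff}U=U\times_VU$, so $w$ descends to an injection $V\to\Ff$.
\eop

\numero{The identity section is closed}

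From here through Theorem \ref{field}, $k$ is an algebraically closed field and $\Gg$ is a finitely presented group sheaf over $k$. We fix a surjection $\pi:X\to\Gg$ with $X$ affine of finite type. For $w\in\Gg(Y)$, let $Y_w\subset Y$ be the scheme-theoretic image of a witness for $w=1$.

\begin{theorem}\label{closed}
The locus where $w=1$ is represented by the closed subscheme $Y_w$. Consequently, for any two sections $Y\to\Gg$ and $Y'\to\Gg$, the sheaf $Y\times_{\Gg}Y'$ is a closed subscheme of $Y\times Y'$.
\end{theorem}

\begin{lemma}\label{pure}
If $Y_w=Y$, then a witness $W\to Y$ for $w=1$ is pure.
\end{lemma}
{\em Proof:}
Fix a closed point $y_0$. On $Z=Y\times Y$, with base point $(y_0,y_0)$, put $u(y,y')=w(y)^{-1}w(y')$ and
$$
a_n(z_1,\ldots ,z_n)=u(z_1)\cdots u(z_n).
$$
The map $\Oo(Z)\to\Oo(W\times W)$ is an injection of vector spaces, and $u=1$ on $W\times W$. So Lemma \ref{stab} applies, with $A'_n=\Oo(Z^n\times W\times W)$. Restricting its conclusion to $\{y_0\}\times Y$, we see that a witness $W'$ for $w(y)=w(y_0)$ is pure at $y_0$.

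The images of $W$ and $W'$ are constructible, and both contain the generic point of a component through $y_0$. They therefore share a closed point, so $w(y_0)=1$. Thus $W'$ and $W$ are witnesses for the same equation, and $W$ is pure at $y_0$.
\eop

Let $\Nn(Y)$ be the set of $w\in\Gg(Y)$ with $Y_w=Y$. By the lemma these are the sections having a pure witness, so $\Nn$ is a subsheaf of groups of $\Gg$. The inverse image of $\Nn$ under any $w\in\Gg(Y)$ is $Y_w$. To prove the theorem we must show that $\Nn=1$.

The closed subscheme $X_0:=X_{\pi}$ of $X$ surjects onto $\Nn$. By Lemma \ref{cover}(3), a section of $\Nn$ over any scheme is trivial near each generic point of that scheme. In particular it is trivial if the scheme is finite over $k$.

\medskip

\noindent {\em Proof of Theorem \ref{closed}:}
Let $w\in\Nn(Y)$, and let $\Oo$ be the henselization of $Y$ at a closed point $y_0$. It suffices to show that $w=1$ over a split finite $\Oo$-algebra. We know that $w(y_0)=1$.

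Write $X_0=\Spec P$ and fix $n>\dim X_0$. By Lemma \ref{cover}(1) there are an affine \'etale covering $U\to Y^n$, a finite $\Oo(U)$-algebra $C$ with retraction $\varphi$, and a point $x\in X_0(C)$ such that
$$
\pi(x)=w(y_1)\cdots w(y_n).
$$
Let $U_j\subset U$ be defined by $y_{j+1}=\cdots=y_n=y_0$. Let $C_j$ be the quotient of $C$ by the ideal of those $c$ for which $\varphi(cC)$ vanishes on $U_j$. Equivalently, $C_j$ is the image of
\begin{equation}\label{support}
C\to {\rm Hom}_{\Oo(U)}(C,\Oo(U_j)),\qquad c\mapsto\varphi(c\,\cdot\,).
\end{equation}
It is an $\Oo(U_j)$-algebra and a quotient of $C_{j+1}$, and $\varphi$ induces a map $C_j\to\Oo(U_j)$. We have $C_0\neq 0$ since $\varphi(1)=1$.

The ideals $J_j=\ker(P\to C_j)$ are proper and decreasing. Choose primes $\pp_0\supset\pp_1\supset\cdots\supset\pp_n$ with $\pp_j$ minimal over $J_j$. As $n>\dim X_0$, we have $\pp_j=\pp_{j+1}$ for some $j$. This prime is a generic point of $\Spec (P/J_{j+1})$, so there is $h\notin\pp_j$ such that $\pi=1$ over $(P/J_{j+1})[1/h]$. Hence
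\begin{equation}\label{product}
w(y_1)\cdots w(y_{j+1})=1\quad\mbox{over }C_{j+1}[1/h].
\end{equation}

On the other hand $h$ is not nilpotent in $P/J_j\subset C_j$. Choose a closed point $z$ of $\Spec C_j$ at which $h\neq 0$, lying over $u\in U_j$. Completing (\ref{support}) at $u$, we see that $\varphi$ is nonzero on the factor of the completion of $C_j$ which corresponds to $z$. It remains nonzero on this factor after tensoring with $B:=\Oo(U_j)/\mm_u^e$, for $e$ large.

Map $\Spec(B\otimes_k\Oo)$ to $Y^n$ as follows: use $B$ for the first $j$ coordinates, use $\Oo$ for the next one, and set the others equal to $y_0$. Since $B\otimes_k\Oo$ is henselian, this lifts to a map to $U_{j+1}$ extending $\Spec B\to U_j$. Let $D$ be the local factor at $z$ of the pullback of $C_{j+1}$ to $B\otimes_k\Oo$. Then $\varphi$ gives a map $D\to B\otimes_k\Oo$ which is nonzero modulo the maximal ideal of $\Oo$. Composing with a suitable linear form on $B$, we get an $\Oo$-linear surjection $\psi:D\to\Oo$. If $\psi(d)=1$ then $\psi(d\,\cdot\,)$ is a retraction, so $D$ is split finite over $\Oo$.

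The element $h$ is a unit in $D$, so (\ref{product}) holds over $D$. The first $j$ factors in (\ref{product}) are trivial there, because they come from the finite scheme $\Spec B$. Hence $w(y_{j+1})=1$ over $D$, as required.
\eop

\numero{The formal group}

For a finite local $k$-scheme $Y$, with closed point $0$, let $\widehat{\Gg}(Y)$ be the group of $w\in\Gg(Y)$ with $w(0)=1$.

We use formal varieties in the sense of \cite{Gabriel}, Expos\'e VII$_{\rm B}$, that is, formal spectra of profinite $k$-algebras. A morphism between them is topologically flat if completed pullback is exact on modules of finite length. Th\'eor\`eme 1.4 of that expos\'e states the following. If $R\rightrightarrows\Theta$ is an equivalence relation of formal varieties with a topologically flat projection, then $\Theta\to\Theta/R$ is topologically flat and surjective, and $R=\Theta\times_{\Theta/R}\Theta$.

\begin{theorem}\label{prorep}
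The functor $\widehat{\Gg}$ is pro-represented by a local profinite $k$-algebra $Q$.
\end{theorem}
{\em Proof:}
Choose a family of pairs $(Y_i,w_i)$, with $w_i\in\widehat{\Gg}(Y_i)$, indexed by a totally ordered set in such a way that every such pair occurs, up to isomorphism, beyond any finite set of indices. For a finite set $J$ of indices, map
$$
\Theta_J:=\prod_{i\in J}Y_i
$$
to $\Gg$ by the ordered product of the $w_i$. For $J\subset J'$, setting the new coordinates equal to $0$ gives a closed immersion $\Theta_J\subset\Theta_{J'}$ over $\Gg$. The union $\Theta$ is a formal variety, and $\Theta(Y)\to\widehat{\Gg}(Y)$ is surjective for every finite local $Y$. By Theorem \ref{closed}, $R:=\Theta\times_{\Gg}\Theta$ is a closed formal subvariety of $\Theta\times\Theta$.

We claim that $R\to\Theta$ is topologically flat. Let $w\in\widehat{\Gg}(Y)$, where $Y=\Spec A$ has maximal ideal $\mm$, and put $M_J=\Oo(\Theta_J\times_{\Gg}Y)$. It is enough to show that $N\mapsto\varprojlim(N\otimes_AM_J)$ is exact on finite $A$-modules.

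Given $J$, choose indices $i<i'$ beyond $J$ which carry the pairs $(Y,w^{-1})$ and $(Y,w)$, and put $J'=J\cup\{i,i'\}$. Consider the morphism over $Y$
$$
\Theta_J\times_{\Gg}Y\to\Theta_{J'}\times_{\Gg}Y,\qquad (t;y)\mapsto(t,y,y;y).
$$
It factors through $(\Theta_{J\cup\{i\}}\times_{\Gg}\{1\})\times Y$, which is flat over $Y$. Over $y=0$ it is the standard inclusion. Thus we have an $A$-linear map $\theta:M_{J'}\to M_J$ which factors through a free module, and which is congruent modulo $\mm$ to the transition map $\rho$.

Repeat this construction $e$ times, where $\mm^e=0$. The composition of the $e$ maps $\rho-\theta$ is zero. Expanding it expresses the $e$-fold transition map as a sum of maps each containing some $\theta$. So this transition map factors through a free module. The systems ${\rm Tor}_1^A(N,M_J)$ are therefore pro-zero. Inverse limits of finite-dimensional vector spaces are exact, so the claim follows.

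Put $\Spf Q=\Theta/R$. By Gabriel's theorem we have natural injections
$$
\widehat{\Gg}(Y)=\Theta(Y)/R(Y)\hookrightarrow(\Spf Q)(Y).
$$
For surjectivity, take a map $Y=\Spec A\to\Spf Q$. The ring of $\Theta\times_{\Spf Q}Y$ is nonzero and topologically flat over $A$, so as a module it is a product of copies of $A$. A continuous projection onto $A$ factors through the ring of $Y':=\Theta_J\times_{\Spf Q}Y$ for some $J$. Hence $Y'\to Y$ is split finite. The two pullbacks to $Y'\times_YY'$ of the section $Y'\to\Theta_J\to\Gg$ agree in $\Spf Q$, hence in $\Gg$. This section descends to the required element of $\widehat{\Gg}(Y)$.
\eop

{\em Remark:} The formal variety $\Theta$ is modelled on the James construction. Its flatness is an analogue of the Milnor--Moore freeness theorem \cite{MM}, obtained here before the Hopf algebra is known to exist.

\numero{Representability}

Suppose $V\to\Gg$ is injective, with $V$ smooth, connected and affine. Then $V\times_{\Gg}X$ surjects onto $V$ and injects into $X$, so $\dim V\leq\dim X$. Fix such a $V$ of maximal dimension $d$, translated so that it contains $1$. Its completion $\widehat V$ at $1$ is a closed formal subscheme of $\widehat{\Gg}=\Spf Q$. Let $\jj\subset Q$ be its ideal.

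\begin{lemma}\label{smooth}
If $Y$ is smooth, $w\in\Gg(Y)$, and $w(y_0)=1$ at a closed point $y_0$, then the completion of $Y$ at $y_0$ maps into $\widehat V$.
\end{lemma}
{\em Proof:}
We may take $Y$ connected. By Proposition \ref{image}, on a dense open set $U\subset V\times Y$ the map $(v,y)\mapsto v\,w(y)$ factors through an integral $V'$ which injects into $\Gg$. After shrinking, $V'$ is smooth, so $\dim V'\leq d$. For a closed point $(v,y)$ of $U$, the map $v'\mapsto v'w(y)$ is a monomorphism from a neighborhood of $v$ to $V'$. It is therefore \'etale. Hence, for $y'$ in the $r$-th infinitesimal neighborhood of $y$, the equation
\begin{equation}\label{translate}
v\,w(y')=v'\,w(y)
\end{equation}
has a solution $v'$ in the $r$-th infinitesimal neighborhood of $v$.

Let $\Delta_r$ denote the $r$-th neighborhood of the diagonal. By Theorem \ref{closed}, equation (\ref{translate}) defines a closed subscheme of $\Delta_r(V)\times\Delta_r(Y)$. Forgetting $v'$ maps it to $V\times\Delta_r(Y)$ by a finite monomorphism, that is, a closed immersion. The scheme $V\times\Delta_r(Y)$ is finite locally free over the reduced scheme $V\times Y$, and our closed subscheme contains its fibers over the closed points of $U$. So the closed immersion is an isomorphism. Taking the fiber over $(1,y_0)$, for every $r$, proves the lemma.
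\eop

\begin{lemma}\label{noeth}
The ring $Q$ is noetherian, and there is a finite subscheme $H\subset\widehat{\Gg}$ such that the product map $\widehat V\times H\to\widehat{\Gg}$ is finite and faithfully flat.
\end{lemma}
{\em Proof:}
Choose $c$ such that the $c$-th power of the nilradical of $\Oo(X)$ is zero. We show that $\jj^c=0$. Take a proper surjection $\widetilde X\to X$ with $\widetilde X$ smooth \cite{deJong}. Let $x$ be a closed point with $\pi(x)=1$. By Lemma \ref{smooth}, the image in $\widehat{\Oo}_{X,x}$ of an element of $\jj$ vanishes in the completed local rings of $\widetilde X$ at all closed points over $x$. It therefore vanishes on $\widetilde X\times_X\Spec\widehat{\Oo}_{X,x}$, so it is nilpotent. The nilradical commutes with completion, so $\jj^c$ maps to zero in $\widehat{\Oo}_{X,x}$. Every point of $\widehat{\Gg}$ lifts to $X$ on a split finite covering, and it follows that $\jj^c=0$.

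Given tangent vectors $t_1,\ldots ,t_c$ of $\widehat{\Gg}$, the product $t_1(\epsilon_1)\cdots t_c(\epsilon_c)$ is a homomorphism
$$
Q\to k[\epsilon_1,\ldots ,\epsilon_c]/(\epsilon_1^2,\ldots ,\epsilon_c^2).
$$
It sends an element $b$ of the maximal ideal to $\sum t_i(b)\epsilon_i$ plus terms of higher order. If $b_1,\ldots ,b_c\in\jj$ had independent differentials, we could take the $t_i$ dual to them. Then $b_1\cdots b_c$ would map to $\epsilon_1\cdots\epsilon_c\neq 0$, which is impossible. So the tangent space of $\widehat{\Gg}$ has dimension less than $d+c$, and $Q$ is a complete noetherian local ring.

In characteristic zero we use the usual argument for Cartier's theorem. If $b\in\jj$ and $t(b)=1$, take all the $t_i$ equal to $t$. Then $b^c$ maps to $c!\,\epsilon_1\cdots\epsilon_c\neq 0$, again impossible. So $\widehat{\Gg}$ has the same tangent space as its smooth closed subscheme $\widehat V$. They are equal, and $H=\{1\}$ will do.

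In characteristic $p$, let $q\geq c$ be a power of $p$, and let $H$ be the kernel of the Frobenius homomorphism $F:\widehat{\Gg}\to\widehat{\Gg}^{(q)}$. It is finite. Since $\jj^q=0$, the map $F$ factors through $\widehat V^{(q)}$. The formula $(v,h)\mapsto(vh,v)$ gives an isomorphism
$$
\widehat V\times H\ \cong\ \widehat{\Gg}\times_{\widehat V^{(q)}}\widehat V .
$$
Thus the product map is a base change of $F:\widehat V\to\widehat V^{(q)}$, which is finite and faithfully flat.
\eop

We use two theorems of Artin. The fppf quotient of a scheme by a flat equivalence relation of finite presentation is an algebraic space (\cite{ArtinVersal}, \S 6). A separated group algebraic space of finite type over a field is a scheme (\cite{ArtinFormal}, \S 4).

\begin{theorem}\label{field}
The sheaf $\Gg$ is a group scheme of finite type over $k$.
\end{theorem}
{\em Proof:}
Map $Z=V\times H$ to $\Gg$ by the product. For any $Y\to\Gg$, the sheaf $Z\times_{\Gg}Y$ is a scheme by Theorem \ref{closed}. We show that it is flat over $Y$ at each closed point $((v,1),y)$.

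By Lemma \ref{smooth}, left translation by $v^{-1}$ maps the completion of $V$ at $v$ into $\widehat V$. This map is injective between smooth formal schemes of dimension $d$, hence an isomorphism. The map from the completion of $Z\times_{\Gg}Y$ to that of $Y$ is therefore a base change of $\widehat V\times H\to\widehat{\Gg}$. It is flat by Lemma \ref{noeth}.

The same holds for each translate $gZ$, with $g\in\Gg(k)$. The images in $X$ of the schemes $gZ\times_{\Gg}X$ are open, and together they contain all closed points. So finitely many of them cover $X$. Let $Z'$ be the disjoint union of the corresponding translates. Since $X(k)\to\Gg(k)$ is onto, the map $Z'\times_{\Gg}Y\to Y$ is flat and surjective for every $Y\to\Gg$. Thus $\Gg$ is the fppf quotient of $Z'$ by the flat closed equivalence relation $Z'\times_{\Gg}Z'$, and Artin's theorems apply.
\eop

\subnumero{The general base}

\noindent {\em Proof of Theorem A:}
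Let $k$ now be any field. By Theorem \ref{field} and Lemma \ref{spread}, $\Gg$ becomes a separated scheme of finite type over a finite extension $k'$. The map $\Gg_{k'}\to\Gg$ is finite and faithfully flat, so Artin's theorems show that $\Gg$ is a scheme of finite type.

If $S$ is integral, apply this to its function field. By Lemma \ref{spread} and generic flatness, $\Gg$ is a flat separated group scheme of finite type over a dense open subset of $S$. The general case follows by noetherian induction.
\eop

Here is the consequence for the more familiar topologies.

\begin{corollary}
Let $\Gg_0$ be an \'etale or fppf sheaf of groups over a field $k$, satisfying Simpson's condition P2 for that topology. There is a homomorphism from $\Gg_0$ to a group scheme $G$ of finite type which is universal among maps from $\Gg_0$ to schemes. It is bijective on $\overline k$-points, and injective on every subsheaf of $\Gg_0$ which is a scheme. The sheaf $\Gg_0$ is representable if and only if it satisfies descent along split finite morphisms.
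\end{corollary}
{\em Proof:}
Let $G$ be the sheafification of $\Gg_0$ for the split topology, and apply Theorem A. Sheafification preserves injections, schemes are sheaves, and every covering of $\Spec\overline k$ has a section.
\eop

\subnumero{Questions}

{\bf 1.} \, {\em Does Theorem A hold in the fppf topology?} Equivalently, does a finitely presented fppf group sheaf over a field always satisfy descent along split finite morphisms? The coverings produced in \S\S 2, 4 and 5 are not flat in general.

{\bf 2.} \, {\em Are finitely presented group sheaves stable under direct image by finite morphisms, and is the Lie algebra of such a sheaf a vector sheaf?} These are properties 4 and 7 of the list in \cite{Simpson}. We have obtained properties 1, 2, 3 and 5.

{\em Remark:} The other two properties on that list cannot hold over $\zz$. Property 8 fails because $SL_2$ and its Frobenius kernel have the same Lie algebra. Property 6 asks for a largest connected subgroup. In $\mu_p$ over $\zz_{(p)}$, the union of the identity section with the restriction of $\mu_p$ to $\zz/p^m$ is a subgroup with connected fibers for every $m$. No finitely generated subgroup with trivial generic fiber contains all of these.

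\numero{Finitely presented $n$-stacks}

The stability properties are proved as in \cite{Simpson}, \S 10, and are easier here because there are no lifting conditions to follow.

\begin{proposition}\label{closure}
Finitely presented $n$-stacks are stable under truncation and fiber products. They include the sheafifications of Artin $n$-stacks of finite presentation. If $W$ is a finite CW complex, the stack of sections of a local system of finitely presented $n$-stacks over $W$ is finitely presented. In particular this holds for $\underline{Hom}(W,T)$.
\end{proposition}
{\em Proof:}
Truncation is clear. Let $T=T_1\times_{T_0}T_2$. For $i\geq 1$ the group $\pi_i(T,t)$ is an extension of $\pi_iT_1\times_{\pi_iT_0}\pi_iT_2$ by the cokernel of $\pi_{i+1}T_1\times\pi_{i+1}T_2\to\pi_{i+1}T_0$. The sheaf $\pi_0T$ surjects onto $\Bb=\pi_0T_1\times_{\pi_0T_0}\pi_0T_2$. Its pullback along a surjection $Y\to\Bb$ which lifts to $T$ is the double coset sheaf $\pi_1T_1\backslash\pi_1T_0/\pi_1T_2$. Lemma \ref{formal} shows that $T$ is finitely presented.

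Next suppose that $X\to T$ is surjective on $\pi_0$, with $X\in\Xx/S$, and that $X\times_TX$ is finitely presented. Then $X\times_{\pi_0T}X$ is finitely generated. The loop stacks of $T$ are locally pullbacks of $X\times_TX\to X\times_S X$. So $T$ is finitely presented, and the statement about Artin stacks follows by induction on the level of geometricity.

Finally, a stack of sections over a finite complex is built by finitely many fiber products.
\eop

Thus the K\"unneth and Leray constructions of \cite{Simpson} stay within our class, over any base.

\subnumero{Comparison with flat cohomology}

\begin{lemma}\label{coh}
Let $G$ be a separated group scheme of finite type over an integral scheme $S$. After shrinking $S$, the following holds for all $Y\in\Xx/S$. Every $G$-torsor on $Y$ for the split topology is trivial on an fppf covering. If $G$ is commutative, so is every class in $H^i(Y,G)$, for $i\geq 1$.
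\end{lemma}
{\em Proof:}
Suppose first that $G$ is smooth. Let $(A,\mm)$ be strictly henselian, let $B$ be a split finite $A$-algebra, and put $B^i=B^{\otimes(i+1)}$. We claim that the \v{C}ech complex $G(B^{\bullet})$ has trivial cohomology in positive degrees (in degree one, if $G$ is not commutative). By a limit argument we may take $A$ to be excellent.

Modulo $\mm$ the covering is flat. There the claim holds because the flat cohomology of a smooth group vanishes on strictly local schemes (\cite{Brauer}, \S 11). For $r\geq 1$ the map $G(B^i/\mm^{r+1})\to G(B^i/\mm^r)$ is onto, with kernel ${\rm Lie}(G)\otimes\mm^rB^i/\mm^{r+1}B^i$. The retraction of $B$ gives an $A$-linear contraction of the complex $A\to B^{\bullet}$. This complex therefore stays exact under the additive functor $M\mapsto\mm^rM/\mm^{r+1}M$. By successive approximation, every cocycle becomes a coboundary over $\widehat A$. It is then a coboundary over $A$, by Artin approximation for excellent henselian rings \cite{Popescu}. This proves the claim.

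Now we show by induction on $i\geq 1$ that $H^i(-,G)$ vanishes on strict henselizations. A class over $A$ dies on some split finite $B$, by Lemma \ref{cover}(1). Each $B^p$ is a finite product of strict henselizations, so it has no cohomology in degrees strictly between $0$ and $i$. The class therefore comes from \v{C}ech cohomology, and is trivial by the claim. This settles the smooth case.

In general, the generic fiber of $G$ has a finite normal subgroup $G_0$ with smooth quotient (a Frobenius kernel in characteristic $p$; see \cite{Gabriel}, VII$_{\rm A}$ 8.3). The group $G_0$ embeds in a smooth affine group $G_1$, which can be taken commutative if $G$ is. The fppf quotient $G_1/G_0$ is a smooth scheme. All of this spreads out over a dense open subset of $S$. The exact sequences of cohomology give the lemma first for $G_0$ and then for $G$.
\eop

\subnumero{Stratification by Artin gerbes}

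By a theorem of To\"en \cite{ToenFlat}, Artin $n$-stacks may equivalently be defined using the fppf topology and flat atlases. It follows that being an Artin stack is an fppf local condition on the base. It also follows that the fppf stack $K(G,i)$ is Artin when $G$ is flat of finite type.

\begin{theorem}\label{gerbe}
Let $S$ be integral, and let $T$ be a finitely presented $n$-stack with $\pi_0(T)=S$. Over a dense open subset of $S$, the stack $T$ is an Artin $n$-stack, flat of finite presentation, and an fppf gerbe.
\end{theorem}
{\em Proof:}
The generic fiber of $T$ has a point over a finite field extension. After shrinking $S$ and making a finite flat base change, we may assume that $T$ has a section $t$. By Theorem A we may shrink further so that the sheaves $G_i=\pi_i(T,t)$, $1\leq i\leq n$, are flat group schemes for which Lemma \ref{coh} holds.

Let $T_i=\tau_{\leq i}T$. The fiber of $T_i\to T_{i-1}$ over $t$ is the Eilenberg--MacLane stack $K(G_i,i)$ for the split topology. Its homotopy presheaves are the $H^{i-j}(-,G_i)$. By Lemma \ref{coh} it is also the Eilenberg--MacLane stack for the fppf topology, so it is Artin.

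Assume by induction that $T_{i-1}$ is Artin, flat of finite presentation, and that $t:S\to T_{i-1}$ is surjective for the fppf topology. Then $T_i\to T_{i-1}$ is, fppf locally on the target, a projection with fiber $K(G_i,i)$. So $T_i$ has the same properties. The induction starts from $T_0=S$ and ends with $T_n=T$.
\eop

\noindent {\em Proof of Theorem B:}
Choose a surjection $X\to\Ff:=\pi_0(T)$. By Proposition \ref{image} and noetherian induction, $X$ is a finite union of integral locally closed subschemes, each of which maps to $\Ff$ through an integral scheme $V_i\subset\Ff$. A point of $\Ff$ with values in a field lifts to $X$ over a finite extension. It thus lies in some $V_i$ over that extension, and hence over the original field.

The sheaves $V_i\times_{\Ff}V_j$ are finitely generated, so their sets of points are constructible in $V_i$. Remove from $V_i$ the points lying in some $V_j$ with $j<i$, and divide what remains into integral affine locally closed subschemes. In this way we may assume that the $V_i$ are disjoint.

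The stack $T\times_{\Ff}V_i$ is a finitely presented substack of $T$, and its $\pi_0$ is $V_i$. By Theorem \ref{gerbe} and noetherian induction, we can subdivide each $V_i$ so that these substacks are Artin gerbes of finite presentation. The last assertion of Theorem B is Theorem \ref{gerbe} over a field.
\eop

\end{document}
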